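# Exact Selection Law for Symmetry Breaking at the Dicke Quantum Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the probability with which a weak symmetry-breaking field selects one of the two superradiant phases when the Dicke transition is crossed at a finite rate. In the thermodynamic limit and the dispersive regime, we solve the problem exactly for hyperbolic and linear pump ramps. The atoms may be coupled to a harmonic environment of arbitrary spectrum and temperature. At zero temperature, friction of any strength leaves the probability for a linear ramp unchanged. Thermal noise and photon loss can only weaken the selection, so the zero-temperature value is a quantum limit. For the damped model used to describe experiments, the rate exponent is 1/4, where the adiabatic-impulse approximation gives 1/3.

---

A system that passes through a continuous phase transition must choose between equivalent ordered states. The choice is a contest between fluctuations and any residual asymmetry, and the speed of the passage sets the odds. Baumann *et al.* measured these odds at the Dicke transition of a condensate in an optical cavity [1]. They described them by freezing the steady state at the Kibble-Zurek time [2]. A dynamical theory exists for an overdamped classical variable with white noise, where Kondepudi and Nelson found an error-function law [3] (see [4,5] for recent developments). Similar laws hold for quantum parametric oscillators that are switched on suddenly [6,7]. For closed systems there are scaling theories [8] and semiclassical Painlevé solutions [9,10]. An environment is known to alter both the scaling of ramps [11] and the critical exponents themselves [12]. We know of no exact selection probability that accounts for quantum noise, inertia and bath memory together.

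In this work we derive such a probability. It requires no freezing assumption and holds at every crossing rate. We find that the zero-point noise of the environment and its friction compensate each other exactly, whatever the spectrum of the bath. The classical law of Ref. [3] and the sudden-quench estimate of Ref. [1] are recovered as limits.

Our method adapts the Laplace-transform solution of multistate level crossings with linear or $1/t$ time dependence [13,14] to a quantum Langevin equation. The closest analogue of the zero-temperature result is due to Wubs *et al.* [15]. They showed that a diagonally coupled bath in its ground state does not change the Landau-Zener probability of a qubit.

The biased Dicke model of Ref. [1] is

$$
\hat H/\hbar=\omega_0\hat J_z+\omega\hat a^\dagger\hat a+\lambda(t)(\hat a+\hat a^\dagger)\,\hat x,\qquad \hat x=\frac{2(\hat J_x+\mathcal O)}{\sqrt N}. \tag{1}
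$$

Here $\hat{\mathbf J}$ is the pseudospin of $N$ atoms, $\hat a$ is the cavity mode, and $\mathcal O>0$ measures the even-odd asymmetry. We take $N\to\infty$ at fixed $\mu=2\mathcal O/\sqrt N$. The pseudospin then becomes an oscillator, $\hat x=\mu+\hat b+\hat b^\dagger$, and the equations of motion are linear [16,17]. We couple $\hat b$ linearly to a passive harmonic environment in a stationary Gaussian state that does not itself break the symmetry.

Let $\hat x_0(t)$ be the order parameter at $\lambda=0$, with mean $\mu$. Its response function is $\chi(t)=i\langle[\hat x_0(t),\hat x_0(0)]\rangle$ for $t>0$. We denote Laplace transforms by a tilde and write $\tilde\chi(-i\nu)=\chi'(\nu)+i\chi''(\nu)$. The fluctuations obey [18]

$$
\tfrac12\langle\{\delta\hat x_0(t),\delta\hat x_0(0)\}\rangle=\frac1\pi\int_0^\infty\chi''(\nu)\,[1+2n(\nu)]\cos\nu t\,d\nu , \tag{2}
$$

with $\chi''\ge0$ and $n\ge0$. In equilibrium $n$ is the Bose function, but we allow any occupation that gives a finite variance. We assume that $\chi$ is integrable, that $|\chi(t)|\le Ct$, and that $\tilde\chi(-i\nu)=O(\nu^{-2})$. The undamped mode, $\chi=2\sin\omega_0t$, is obtained as a limit.

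In the dispersive regime the cavity follows the atoms, $\hat a=(\sqrt{2\kappa}\,\hat a_{\rm in}-i\lambda\hat x)/(\kappa+i\omega)$, where $\kappa$ is the field decay rate and $\hat a_{\rm in}$ is vacuum noise. The force $-\lambda(\hat a+\hat a^\dagger)$ on the atoms equals $k\hat x+\hat\eta$. The coefficient $k=2\omega\lambda^2/(\omega^2+\kappa^2)$ is proportional to the pump power, and the photon noise satisfies $\langle\hat\eta(t)\hat\eta(t')\rangle=(\kappa/\omega)k(t)\delta(t-t')$. Therefore

$$
\hat x(t)=\hat x_0(t)+\int_{-\infty}^t\chi(t-t')\,[k(t')\hat x(t')+\hat\eta(t')]\,dt' . \tag{3}
$$

The transition occurs at $k_c=1/\tilde\chi(0)$, and we denote the crossing rate by $r=\dot\lambda/\lambda_{\rm cr}$. As in Ref. [1], the selected phase is identified with the sign of $\hat x$. Since $\hat x$ is Gaussian, the favored phase has probability

$$
p=\tfrac12\left[1+\operatorname{erf}(z/\sqrt2)\right],\qquad z=\langle\hat x\rangle/\Delta x . \tag{4}
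$$

We first express the order parameter at a readout time $t=0$ through the inputs. Let $A(u)$ and $B(u)$, $u\ge0$, solve

$$
A(u)=\int_0^u\chi(u-u')B(u')\,du',\qquad B(u)=\delta(u)+k(-u)A(u). \tag{5}
$$

Multiplying Eq. (3) at $t=-u$ by $B(u)$ and integrating over $u$, we obtain

$$
\hat x(0)=\int_0^\infty\left[B(u)\,\hat x_0(-u)+A(u)\,\hat\eta(-u)\right]du . \tag{6}
$$

Consider the hyperbolic ramp $k(t)=c/|t|$ for $t<0$, with $c=k_c/2r$. It starts from zero power and crosses the transition at $t=-1/2r$ with rate $r$. At early times $k\int|\chi|\,dt<1$, and the kernel $\chi(t-t')k(t')$ is bounded. Equation (3) therefore has a unique solution of bounded variance up to $t=0$.

For this ramp Eq. (5) reads $uB=cA$. In Laplace space it becomes $-d\tilde B/ds=c\tilde\chi\tilde B$ with $\tilde B(\infty)=1$, so that

$$
\tilde B(s)=\exp\left[c\int_0^\infty\frac{\chi(u)}{u}\,e^{-su}\,du\right]. \tag{7}
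$$

Because $\chi(u)/u$ is integrable, $B-\delta$ is integrable too, which justifies the integrations leading to Eq. (6). Differentiation of Eq. (7) gives $\frac{d}{d\nu}\ln|\tilde B(-i\nu)|=-c\chi''(\nu)$. With the static gain $g=\tilde B(0)$ we thus have

$$
|\tilde B(-i\nu)|^2=g^2w(\nu),\qquad w(\nu)=\exp\left[-2c\int_0^\nu\chi''(\nu')\,d\nu'\right]. \tag{8}
$$

Since $\tilde B(-i\nu)\to1$ at large $\nu$, it follows that $g^{-2}=w(\infty)=e^{-2\pi c\sigma^2}$. Here $\sigma^2=\pi^{-1}\int_0^\infty\chi''d\nu$ is the zero-point variance of the unpumped mode.

The mean of Eq. (6) is $g\mu$. By Eq. (2), the atomic noise contributes $(g^2/\pi)\int_0^\infty\chi''(1+2n)w\,d\nu$ to the variance. The photon noise contributes

$$
\frac\kappa\omega\int_0^\infty kA^2\,du=\frac\kappa\omega\int_0^\infty(B-\delta)A\,du=\frac\kappa\omega\,\frac{g^2}{\pi}\int_0^\infty\chi'w\,d\nu , \tag{9}
$$

where we used Parseval's theorem, $\tilde A=\tilde\chi\tilde B$ and $A(0)=0$. The zero-point part of the atomic noise is a total derivative, because $\chi''w=-(2c)^{-1}dw/d\nu$. Collecting the terms gives our main result,

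$$
\frac{\mu^2}{z^2}=\frac{r}{\pi k_c}\left(1-e^{-\pi k_c\sigma^2/r}\right)+\frac1\pi\int_0^\infty\left[2n\chi''+\frac\kappa\omega\chi'\right]w\,d\nu . \tag{10}
$$

Both contributions to the integral are nonnegative, the second because of Eq. (9). Hence, for every environment and every rate,

$$
z^2\le z_Q^2=\frac{\pi k_c\,\mu^2}{r\left(1-e^{-\pi k_c\sigma^2/r}\right)} , \tag{11}
$$

with equality at zero temperature and $\kappa=0$. In that case the whole spectrum of the environment enters only through the two static numbers $k_c$ and $\sigma^2$, and the second is irrelevant for slow ramps.

Two limits provide checks. An isolated mode has $k_c=\omega_0/2$ and $\sigma=1$, and its equation of motion is the Coulomb wave equation. Our variance then equals $(e^{2\pi c}-1)/2\pi c$, the inverse Gamow factor, as it must. For $r\to\infty$ the same mode gives $z=\mathcal O/(\sqrt N/2)$, which is the sudden-quench ratio of Ref. [1].

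The divergence of the pump at $t=0$ is not essential. At any $t<0$, the solution of Eq. (3) for the input $x_0=e^{st}$ is

$$
G_s(t)=|t|\int_s^{+\infty}e^{s't}\,\frac{\tilde B(s)}{\tilde B(s')}\,ds' , \tag{12}
$$

as an integration by parts confirms. For $s=-i\nu$ we lead the contour along the imaginary axis to the origin, and from there along the real axis. This gives $G_s=G_0\tilde B(s)/g+R_s$, where $R_s$ comes from the first leg. In operator form, $\hat x(t)=G_0(t)\hat x(0)/g+\hat R$ with $\langle\hat R\rangle=0$.

Since $w$ is nonincreasing, $|\tilde B(s)/\tilde B(s')|\le1$ on the first leg. Integration by parts then yields $|R_s|\le M=2+c\int_0^\infty|\tilde\chi(-i\nu)|\,d\nu$. The atomic noise contributes at most $M^2\Delta x_0^2$ to the variance of $\hat R$. The photon noise enters $\hat R$ through a kernel $\rho(t')$ that has the transform $R_s\tilde\chi$ and vanishes for $t'\ge0$. By Hardy's inequality, its contribution is bounded by $\kappa c/\omega$ times

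$$
\int_{-\infty}^0\frac{\rho^2}{|t'|}\,dt'\le2\|\rho\|_2\|\dot\rho\|_2\le2M^2\|\chi\|_2\|\dot\chi\|_2 .
$$

These bounds grow only as powers of $1/r$, and $\Delta x(0)/g\ge\mu/z_Q$ decreases only as a power. By contrast,

$$
G_0(t)=|t|\int_0^\infty ds\,\exp\left[|t|\int_0^s\big(k\tilde\chi(s')-1\big)\,ds'\right]
$$

is exponentially large in $|t|=k_c/2rk$ at any fixed $k>k_c$. A slow ramp can therefore be read out at any fixed power above threshold, with a relative change of $z$ that is exponentially small in $1/r$.

We next solve the linear power ramp $k=k_c+vt$, with $v=2rk_c$. As in the Landau-Zener problem we continue it to $t\to-\infty$, and for the moment we set $\kappa=0$. In terms of $K(s)=1/\tilde\chi(s)$, Eq. (3) becomes

$$
[K(\partial_t)-k_c-vt]\,\hat x=K(\partial_t)\,\hat x_0 .
$$

We assume that $K$ is finite on the imaginary axis. We also assume that $K=s^2/2\omega_0+\beta s+O(1)$ and $dK/ds=O(s)$ at large $|s|$, with $\beta>0$. This amounts to an arbitrarily weak Ohmic tail and leaves the spectrum at finite frequencies free.

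The causal solution for $x_0=e^{st}$ is

$$
G_s(t)=\frac{K(s)}{v}\int_s^{+\infty}e^{s't+W(s)-W(s')}\,ds',\qquad W(s)=\frac1v\int_0^s[K(s')-k_c]\,ds' . \tag{13}
$$

Indeed, the operator $K(\partial_t)-k_c-vt$ turns the integrand into $-v$ times its $s'$ derivative, and $G_s$ vanishes as $t\to-\infty$. On the imaginary axis,

$$
|e^{W(-i\nu)}|^2=w_{\rm l}(\nu)=\exp\left[-\frac2v\int_0^\nu D(\nu')\,d\nu'\right],
$$

where $D=-\operatorname{Im}K(-i\nu)=|K|^2\chi''\ge0$ is the spectral density of the bath. Splitting the contour at the origin gives $G_s=G_0\,K(s)e^{W(s)}/k_c+R_s$, and $G_0(t)$ diverges as $t\to\infty$.

The remainder $R_s$ is bounded uniformly in $\nu$ and $t\ge0$. On the first leg the integrand has modulus at most one, which settles any bounded range of $\nu$. For large $\nu$, the part $|s'|<\nu/2$ is suppressed by $[w_{\rm l}(\nu)/w_{\rm l}(\nu/2)]^{1/2}$, which decays like a Gaussian. On the rest of the leg, $|vt+k_c-K(s')|\ge|s'|^2/4\omega_0$. One integration by parts shows that this part of the integral is $O(\nu^{-2})$, which compensates the prefactor $K(s)$.

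At late times the remainder is thus negligible. The mean is $G_0\mu$, and the variance approaches $(G_0^2/\pi k_c^2)\int_0^\infty D(1+2n)w_{\rm l}\,d\nu$. Since $Dw_{\rm l}=-(v/2)\,dw_{\rm l}/d\nu$ and $w_{\rm l}(\infty)=0$, we find

$$
z^2=\frac{\pi k_c\,\mu^2}{r\,(1+2\bar n)},\qquad \bar n=\int_0^\infty n(\nu)\left(-\frac{dw_{\rm l}}{d\nu}\right)d\nu . \tag{14}
$$

The ramp amplifies a single superposition of bath modes, weighted by the normalized distribution $-dw_{\rm l}/d\nu$. The environment determines which superposition this is, but in the ground state all of them carry the same noise.

For friction of the Caldeira-Leggett type [18], $K=[s^2+s\tilde\Gamma(s)+\omega_0^2]/2\omega_0$, the threshold $k_c=\omega_0/2$ does not depend on the friction kernel $\Gamma$. At zero temperature Eq. (14) then gives

$$
p=\frac12\left[1+\operatorname{erf}\left(\mathcal O\sqrt{\frac{\pi\omega_0}{Nr}}\right)\right]. \tag{15}
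$$

This holds for weak and for strong damping, and for Ohmic, sub-Ohmic or structured baths, although the critical dynamics of these cases are very different.

Thermal noise restores the dependence on the bath. If $\chi''\propto\nu^\alpha$ at low frequency, the thermal term of Eq. (10) gives $z\propto r^{-\alpha/(2+2\alpha)}$ for $r\to0$ and $\kappa=0$. At zero temperature, in contrast, $z\propto r^{-1/2}$ for every $\alpha$. In the Ohmic case, $\chi''\simeq\tau\nu/k_c$, both $w$ and $w_{\rm l}$ approach $e^{-\tau\nu^2/2r}$. With $n\simeq k_BT/\hbar\nu$, Eq. (10) reduces to

$$
\frac{\mu^2}{z^2}\simeq\frac1{k_c}\sqrt{\frac{r}{2\pi\tau}}\left(\frac{2k_BT\tau}{\hbar}+\frac\kappa\omega\right). \tag{16}
$$

This is the law of Kondepudi and Nelson [3], supplemented by photon noise.

We now apply these results to the model of Ref. [1]. We read its dissipation as Markovian damping of the amplitude $\hat b$ at rate $\gamma$, with vacuum input. With $\Omega^2=\omega_0^2+\gamma^2$, this means

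$$
K(s)=\frac{(s+\gamma)^2+\omega_0^2}{2\omega_0},\qquad 1+2n(\nu)=\frac{\Omega^2+\nu^2}{2\omega_0\nu}.
$$

At low frequency such a reservoir acts as a heat bath with $k_BT\simeq\hbar\omega_0/4$, so it does not reach the quantum limit. Equation (10) solves this model at all rates for the hyperbolic ramp.

For the linear ramp, $w_{\rm l}=\exp(-\gamma\nu^2/r\Omega^2)$. The function $e^{W}$ is the two-sided Laplace transform of a weight proportional to

$$
e^{\gamma t}\operatorname{Ai}\!\left[(2r\Omega^2)^{1/3}\left(t+\gamma^2/2r\Omega^2\right)\right].
$$

The forces are therefore sampled within a time of order $\max(1/\gamma,\sqrt{\gamma/r}/\Omega)$ of the crossing. For $r\ll\gamma\ll\omega_0$ the pump changes little during this time. The start of the ramp is then immaterial, and $\hat\eta$ acts as stationary white noise of strength $\kappa k_c/\omega$. The remaining Gaussian integral gives, to leading order,

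$$
z^2=\frac{4\mathcal O^2}{N\Lambda}\sqrt{\frac{\pi\gamma}{r}},\qquad \Lambda=\frac{\gamma}{\omega_0}+\frac\kappa\omega , \tag{17}
$$

in agreement with Eq. (16). Inertia has dropped out, even if the soft mode is underdamped during the crossing.

The adiabatic-impulse prescription gives a different answer. At a small distance $\zeta=1-\lambda/\lambda_{\rm cr}$ from threshold, the steady state of Eq. (3) has mean $\mu/2\zeta$ and variance $\omega_0\Lambda/4\gamma\zeta$. Freezing it at $r/\zeta=\omega_0\sqrt{2\zeta}$, as in Ref. [1], yields $z_{\rm AI}^2=\mu^2\gamma/\omega_0\Lambda\zeta$. Thus $z_{\rm AI}\propto r^{-1/3}$, whereas $z\propto r^{-1/4}$, and

$$
\frac{z}{z_{\rm AI}}=\frac{\pi^{1/4}}{2^{1/6}}\left(\frac{\omega_0^2\,r}{\gamma^3}\right)^{1/12}. \tag{18}
$$

For $\omega_0=2\pi\times7.5$ kHz and $\gamma=2\pi\times0.6$ kHz, this ratio is about 1.16 at $r=18\ {\rm s}^{-1}$ and 1.46 at $r=300\ {\rm s}^{-1}$. At these rates, a fit based on freezing overestimates the bias by the same factors. This has the sign of the discrepancy reported in Ref. [1], where the fitted amplitude was 77 and the expected one 40. We have not refitted the data and do not claim that it accounts for the whole difference. With $\mathcal O=40$, $N=2\times10^5$, $\kappa/\omega=0.05$ and $r=18\ {\rm s}^{-1}$, Eq. (17) gives $z\approx2.5$, while the quantum limit is $z_Q\approx11$.

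Our results concern the thermodynamic limit. Like Ref. [1], we assume that nonlinear saturation at finite $N$ preserves the sign once it has been amplified, and we have not proved this. A rough estimate supports the assumption for the parameters above. The sign is decided at $|\zeta|\sim\sqrt{r\gamma}/\omega_0\approx0.006$, where the fluctuations reach $x^2\sim10^2$. The relative cubic correction to the restoring force, $x^2/2N$, is then a few percent of the linear term $2|\zeta|$.

Finally, we show why the environment drops out, by an identity that holds for any ramp of bounded slope that starts from a weak pump. At zero temperature and $\kappa=0$, Eqs. (2) and (6) together with $\tilde A=\tilde\chi\tilde B$ give

$$
\Delta x^2=\frac1\pi\int_0^\infty d\nu\iint B(u)A(u')\sin\nu(u'-u)\,du\,du' .
$$

We insert $B=\delta+kA$ and antisymmetrize the second term in $u$ and $u'$. Integrating over $\nu$ up to a cutoff $\nu_m$ produces the factor $[1-\cos\nu_m(u'-u)]/(u'-u)$. The cosine drops out as $\nu_m\to\infty$ by the Riemann-Lebesgue lemma, leaving

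$$
\Delta x^2=\frac1\pi\int_0^\infty\frac{A(u)}{u}\,du+\frac1{2\pi}\iint A(u)A(u')\,\frac{k(-u)-k(-u')}{u'-u}\,du\,du' . \tag{19}
$$

The mean is $\mu k_c\int A\,du$. The noise spectrum has disappeared from Eq. (19), and the environment only supplies the weights with which the secant slopes of the ramp are averaged.

For a linear ramp every secant slope equals $v$. The second term, which dominates at large gain, then reproduces Eq. (14) with $\bar n=0$. For the hyperbolic ramp the slope factorizes as $c/uu'$, and $\int(A/u)\,du=(g-1)/c$. The integrals still converge and give $\Delta x^2=(g^2-1)/2\pi c$, which confirms the equality in Eq. (11) by a second route.

In conclusion, we have obtained exact probabilities for the two superradiant phases after hyperbolic and linear ramps through the Dicke transition, in the presence of a general harmonic environment. For these ramps the influence of a residual field is bounded by a quantum limit, which every zero-temperature environment attains when photon loss is negligible.

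---

[1] K. Baumann, R. Mottl, F. Brennecke, and T. Esslinger, Phys. Rev. Lett. **107**, 140402 (2011); arXiv:1105.0426.

[2] W. H. Zurek, U. Dorner, and P. Zoller, Phys. Rev. Lett. **95**, 105701 (2005).

[3] D. K. Kondepudi and G. W. Nelson, Phys. Rev. Lett. **50**, 1023 (1983); Nature **314**, 438 (1985).

[4] J. Liu, P. Yang, and M. Baggioli, arXiv:2606.27835.

[5] I. Ali, M. H. Khan, and S. Ahmad, arXiv:2611.29041.

[6] C. Roques-Carmes *et al.*, Science **381**, 205 (2023).

[7] A. Gu *et al.*, arXiv:2412.02887.

[8] M. M. Rams, J. Dziarmaga, and W. H. Zurek, Phys. Rev. Lett. **123**, 130603 (2019).

[9] A. P. Itin and P. Törmä, arXiv:0901.4778.

[10] B. Tyagi, F. Suzuki, V. A. Chernyak, and N. A. Sinitsyn, arXiv:2408.15897.

[11] R. Puebla, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **124**, 230602 (2020).

[12] D. Nagy and P. Domokos, Phys. Rev. Lett. **115**, 043601 (2015).

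[13] Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP **26**, 916 (1968).

[14] J. Lin and N. A. Sinitsyn, arXiv:1401.0682; N. A. Sinitsyn, Phys. Rev. A **90**, 062509 (2014).

[15] M. Wubs, K. Saito, S. Kohler, P. Hänggi, and Y. Kayanuma, Phys. Rev. Lett. **97**, 200404 (2006).

[16] C. Emary and T. Brandes, Phys. Rev. E **67**, 066203 (2003).

[17] F. Dimer, B. Estienne, A. S. Parkins, and H. J. Carmichael, Phys. Rev. A **75**, 013804 (2007).

[18] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983); G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A **37**, 4419 (1988).
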